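\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\srev}{\mathsf{SRev}}
\newcommand{\brev}{\mathsf{BRev}}
\newcommand{\bE}{\operatorname{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Coefficients of Item Pricing and Bundling\\ for a Subadditive Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study inequalities of the form $\rev \le a \cdot \srev + b \cdot \brev$, which bound the optimal revenue from a subadditive buyer with independent items by the revenues of item pricing and grand bundling. They are known to hold for $(a,b) = (314,24)$ and $(24,16)$. We show that the smallest possible $a$ is $1$ and that the infimum of the possible $b$ is $1+\ln 2$. We further determine the tradeoff between the two mechanisms: if bundling earns at most $1$ and item pricing at most $s$, then the largest possible optimal revenue is $1+\ln 2+s+\Theta(\min\{1, s\ln(2+1/s)\})$. In particular, the better of the two mechanisms can lose a factor larger than $2+\ln 2 \approx 2.693$. This improves the previous lower bound of $2.11$ and exceeds the worst case for an additive buyer.
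\end{abstract}

\section{Introduction}

A posted price is the optimal way to sell one item to one buyer~\citep{myerson}. With several items, the optimal mechanism may need lotteries and is hard to compute, even for an additive buyer with independent values~\citep{ddt}. A long line of work therefore compares the optimal revenue $\rev$ with the revenue $\srev$ of pricing the items separately and the revenue $\brev$ of pricing the grand bundle~\citep{hartnisan,liyao}. For an additive buyer, \citet{bilw} proved that the better of the two is a $6$-approximation. The additive case is now well understood: \citet{huang} shows that $\rev \le \srev + \frac{\pi^2}{6}\brev$, and places the worst-case ratio in $[2.11, 2.645]$.

Much less is known when items are substitutes. The standard model here is a buyer who is {\em subadditive over independent items}. \citet{rw} introduced it and proved $\rev \le 314\,\srev + 24\,\brev$. \citet{cz} improved the coefficients to $24$ and $16$.\footnote{Their item pricing lets the buyer take at most one item. We use ordinary item pricing throughout.} To our knowledge, the only lower bounds for this model are those inherited from additive buyers.

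This leaves open whether the large coefficients reflect anything real. It has not been ruled out that the additive inequality holds verbatim for subadditive buyers, or that bundling is nearly optimal whenever item pricing earns little. The question we address is {\em how much optimal revenue one unit of item pricing revenue, and one unit of bundling revenue, can account for when the buyer is subadditive}.

\subsection{Our Results}

Let $R(s)$ be the supremum of $\rev$ over all instances with $\brev \le 1$ and $\srev \le s$. By scaling, this function describes every upper bound on $\rev$ in terms of $\srev$ and $\brev$. Define
\[
    \eta(s) = s\ln(e/s) \quad \text{for } 0 < s \le 1, \qquad \eta(s) = 1 \quad \text{for } s \ge 1.
\]
Our main result (Theorems~\ref{thm:main} and~\ref{thm:tight}) is that, uniformly over all $s > 0$,
\[
    R(s) = 1 + \ln 2 + s + \Theta(\eta(s)).
\]
This settles the optimal value of each coefficient (Corollaries~\ref{cor:linear} and~\ref{cor:tight}). The coefficient of $\srev$ can be taken to be exactly $1$, as for an additive buyer. The coefficient of $\brev$ can be taken to be $1+\ln 2+\eps$ for any $\eps > 0$, but no smaller constant works. As $\eps \to 0$, the coefficient of $\srev$ must then grow as $\Theta(\log(1/\eps))$. The loss of $1+\ln 2$ is specific to general subadditive valuations: for XOS valuations the corresponding constant is $1$ (Proposition~\ref{prop:xos}).

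The worst-case ratio between $\rev$ and $\max\{\srev,\brev\}$ is $R(1)$, and we obtain $R(1) > 2+\ln 2$. Since $2+\ln 2 > 1+\pi^2/6$, these two mechanisms have a strictly worse guarantee for subadditive buyers than for additive ones. We do not determine $R(1)$ exactly, and we have not optimized the constants in the term $\Theta(\eta(s))$.

\subsection{Further Related Work}

For additive buyers, the factor $6$ was improved by \citet{masl}, and by \citet{gh} concurrently with \citet{huang}. \citet{rubinstein} gave the earlier lower bound of $2$, by combining a group of items that should be bundled with a group that should be sold separately. The last step of our lower bound uses his idea. For buyers who are additive subject to a feasibility constraint, \citet{cm} obtained a factor of $31.1$ and \citet{cz} a factor of $11$. Related guarantees are known for several buyers~\citep{cdw,cz,ccw} and for limited complementarities~\citep{eden}.

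Our upper bound uses two tools that already appear in \citet{rw}. One is to discount all prices of a menu in order to absorb errors in the buyer's values, an idea attributed to Nisan (see \citealp{chk}). The other is the concentration inequality of \citet{talagrand}, applied to subadditive functions by \citet{schechtman}. Our lower bound builds on an observation of \citet{vondrak}: a subadditive function can double across the window in which a binomial count fluctuates, so it need not concentrate.

\section{Preliminaries}

\paragraph{Subadditive valuations over independent items.}
There are $n$ items and one buyer. The buyer's type $t = (t_1,\dots,t_n)$ has independent coordinates in standard Borel spaces. Her value for $S \subseteq [n]$ is a measurable function $v(t,S) \in [0,\infty)$ with $v(t,\emptyset) = 0$. Following \citet{rw}, we assume:
\begin{itemize}
    \item No externalities: $v(t,S)$ depends only on $(t_j)_{j \in S}$.
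    \item Monotonicity: $v(t,S) \le v(t,T)$ for $S \subseteq T$.
    \item Subadditivity: $v(t,S \cup T) \le v(t,S) + v(t,T)$.
\end{itemize}
The valuation is XOS if, in addition, each $v(t,\cdot)$ is a maximum of nonnegative additive functions. We write
\[
    V = v(t,[n]), \qquad V_j = v(t,\{j\}), \qquad V_{-j} = v(t,[n]\setminus\{j\}), \qquad M = \max_j V_j.
\]
Note that $V_{-j}$ is independent of $t_j$. We omit $t$ when it is clear from the context.

\paragraph{Mechanisms and revenue.}
A mechanism assigns to each type a lottery over sets and an expected payment $p = p(t)$. Each type must weakly prefer her own option to every other option and to the empty set at price $0$. In particular, $p \le V$. We let $\rev$ be the supremum of $\bE[p]$, and $\brev = \sup_x x \Pr[V \ge x]$.

An item pricing is a vector $\pi \in [0,\infty]^n$. The buyer takes a set maximizing $v(t,S) - \pi(S)$, where $\pi(S) = \sum_{j \in S}\pi_j$. We let $\srev$ be the supremum of her expected payment, with ties broken in favor of the seller. Our upper bounds on $\rev$ hold under any tie-breaking rule.

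\paragraph{Tail bounds.}
Suppose $\brev \le 1$ and $\srev \le s$, and let $\mu = \min\{s,1\}$. Then $\Pr[V > x] \le 1/x$, and so
\begin{equation}
\label{eq:cap}
    \bE[\min\{V,x\}] \le 1+\ln x \qquad \text{for } x \ge 1.
\end{equation}
If $M > x$, the buyer accepts a bundle price of $x$. She also buys something when every item costs $x$. Hence $\Pr[M > x] \le \mu/x$, and by independence,
\begin{equation}
\label{eq:count}
    \sum_j \Pr[V_j > x] \le -\ln\Pr[M \le x] \le -\ln(1-\mu/x) \le \frac{\mu}{x-\mu} \qquad \text{for } x > \mu.
\end{equation}

\section{The Proof at a Glance}

\paragraph{Where existing arguments lose.}
Earlier proofs split the items into a tail of large values and a core of small ones. For an additive buyer, the optimal revenue is at most the revenue of the tail plus the welfare of the core. For a subadditive buyer this holds only approximately. \citet{rw} fix one discount $\eps$ for the whole menu, and pay a factor $1/(1-\eps)$ on the tail and a factor larger than $1/\eps$ on the core. No finite bound obtained this way has coefficient $1$ on the tail. Further factors are lost by collecting tail revenue only when a single item is affordable, and by applying concentration to the core around its median.

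\paragraph{Our approach.}
Normalize $\brev \le 1$. We let the discount depend on the type: a buyer whose favorite item is worth $z$ is analyzed with discount $1/\sqrt z$. Her payment is then at most a term that item pricing recovers in full, plus an error of order $\sqrt z$ times her value for the other items. Because a favorite item worth more than $z$ has probability at most $\mu/z$, these errors sum to $O(\mu)$. This gives the coefficient $1$.

For the remaining types we apply concentration around a very low quantile. Up to a small error, $V$ is at most twice that quantile, and the quantile is at most about $1$. By \eqref{eq:cap}, such types pay at most about $1+\ln 2$.

To match this, we need $V$ to follow the equal-revenue distribution on $[1,2]$, a menu that extracts all of $V$, and almost no revenue from item pricing. The last requirement is the difficult one. Small items can make $V$ fluctuate only if many of them act together, and the seller can usually charge for them by spreading a price over the group. We prevent this by making the number of relevant items random across widely separated scales. Any one price vector can target only one of these scales.

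\section{Bounding the Contribution of a Valuable Item}

In this section we fix a mechanism and bound the payment of any type who values some item highly.

\begin{lemma}
\label{lem:item}
    There are random variables $P_1,\dots,P_n \ge 0$ with $\sum_j \bE[P_j] \le \srev$ such that, for every item $j$ and every type with $V_j > 4$,
    \[
        p \le P_j + \left(\tfrac32 V_{-j} + 3\right)\sqrt{V_j}.
    \]
\end{lemma}

The variable $P_j$ will be the payment for item $j$ under a random price derived from the mechanism. What matters is that the error term is sublinear in $V_j$, and that its other factor is independent of $t_j$.

\begin{proof}
    Fix $j$, and let $x_j(t)$ be the probability that type $t$ receives item $j$.

    \paragraph{The menu as seen through one item.}
    For $z \ge 0$, let
    \[
        u_j(z) = \max\Big\{0,\ \sup_{t'}\big(z\,x_j(t') - p(t')\big)\Big\}.
    \]
    Payments are bounded below, by minus the utility of any fixed type, so $u_j$ is finite. It is convex and nondecreasing with slope at most $1$. Hence there is a measure $\nu_j$ on $[0,\infty)$ of mass at most $1$ with
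    \[
        u_j(z) = u_j(0) + \int (z-\pi)^+ \,\nu_j(d\pi), \qquad u_j(0) \ge 0.
    \]

    Fix a type, and write $z = V_j$, $w = V_{-j}$ and $x = x_j(t)$. By monotonicity, her utility is at least $u_j(z)$. By subadditivity, it is at most $zx + w - p$. For any $y \in (0,1)$, the definition of $u_j$ at the point $z/(1-y)$ gives
    \[
        zx \le (1-y)\,p + (1-y)\,u_j\!\left(\frac{z}{1-y}\right).
    \]
    Combining the three inequalities and dropping the term $-y\,u_j(0)$,
    \[
        y\,p \le w + \int \big[(z-(1-y)\pi)^+ - (z-\pi)^+\big]\,\nu_j(d\pi).
    \]
    The integrand vanishes for $z \le (1-y)\pi$, is at most $yz$ for $z \le \pi$, and equals $y\pi$ for $z \ge \pi$. Therefore
    \begin{equation}
    \label{eq:discount}
        p \le \frac wy + \int \min\{z,\pi\}\,\one[(1-y)\pi < z]\,\nu_j(d\pi).
    \end{equation}

    \paragraph{What item pricing collects.}
    Suppose each item $i$ has price $\zeta_i$. If $V_j - \zeta_j > V_{-j}$, then $\{j\}$ gives more utility than every set that avoids $j$, so the buyer pays for item $j$. This holds whatever the other prices are. Thus
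    \[
        \sum_j r_j \le \srev, \qquad \text{where } r_j = \sup_{\zeta \ge 0}\ \zeta \Pr[V_j - V_{-j} > \zeta].
    \]
    Let $\zeta(\pi) = (\pi - 3\sqrt\pi)^+$, which is nondecreasing in $\pi$, and define
    \[
        P_j = \int \zeta(\pi)\,\one[V_j - V_{-j} > \zeta(\pi)]\,\nu_j(d\pi).
    \]
    Then $\bE[P_j] \le r_j$, so $\sum_j \bE[P_j] \le \srev$.

    \paragraph{Comparing the two.}
    Let $z > 4$. If $w > \sqrt z$, then $p \le z + w \le \frac32 w\sqrt z$ and we are done. Otherwise apply \eqref{eq:discount} with $y = 1/\sqrt z < 1/2$. Consider any $\pi$ with $(1-y)\pi < z$. Then $\pi < 2z$, and so $\pi - z < y\pi < 2\sqrt z$. We claim that
    \[
        z - w > \zeta(\pi) \qquad \text{and} \qquad \min\{z,\pi\} \le \zeta(\pi) + 3\sqrt z.
    \]
    Note that $z - w \ge z - \sqrt z > 0$, and consider two cases.
    \begin{itemize}
        \item If $\pi \le z$, then $z - \sqrt z > \zeta(z) \ge \zeta(\pi)$. Also, $\pi \le \zeta(\pi) + 3\sqrt\pi \le \zeta(\pi) + 3\sqrt z$.
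        \item If $\pi > z$, then $z - \sqrt z > \pi - 3\sqrt z > \pi - 3\sqrt\pi$. Also, $z \le \zeta(z) + 3\sqrt z \le \zeta(\pi) + 3\sqrt z$.
    \end{itemize}
    This proves the claim. The integral in \eqref{eq:discount} is therefore at most $P_j + 3\sqrt z$, and $p \le P_j + (w+3)\sqrt z$.
\end{proof}

\section{Aggregating over All Items}

We now sum Lemma~\ref{lem:item} over items and account for the types who have no valuable item.

\begin{theorem}
\label{thm:main}
    For every $s > 0$,
    \[
        R(s) \le 1 + \ln 2 + s + 24\,\eta(s) \qquad \text{and} \qquad R(s) \le s + 20.
    \]
\end{theorem}

The proof needs two bounds on the value of a set of items that are individually small. The first is crude but holds at every scale. It uses a stopping argument in the style of \citet{hj}.

\begin{lemma}
\label{lem:crude}
    If $\brev \le 1$, then for every $U \subseteq [n]$ and $z \ge 4$,
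    \[
        \bE\big[v(t,U)\,\one[V_j \le z \text{ for all } j \in U]\big] \le \tfrac32 + \ln(3z).
    \]
\end{lemma}
\begin{proof}
    Removing items cannot increase $\brev$, so assume $U = [n]$. Suppose $M \le z$ and $V > 2x+z$ for some $x > 0$. Let $k$ be the first index with $v(t,[k]) > x$. Then $v(t,[k]) \le x+z$, so $v(t,[n]\setminus[k]) > x$. The event that $k$ is the first such index depends only on $t_1,\dots,t_k$, while $v(t,[n]\setminus[k])$ is independent of these coordinates and is at most $V$. Summing over $k$,
    \[
        \Pr[V > 2x+z,\ M \le z] \le \Pr[V > x]^2 \le x^{-2}.
    \]
    Hence $\bE[(V-3z)^+\one[M \le z]] \le 2\int_z^\infty x^{-2}\,dx \le \frac12$. Now add \eqref{eq:cap} with $x = 3z$.
\end{proof}

The second bound is sharp when $s$ is small. It uses the following result of \citet[Theorem~3.1.1 with $q=2$]{talagrand}. For a measurable set $A$ in a product probability space, let
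\[
    d_A(t) = \min_{t',t'' \in A}\big|\{j : t_j \ne t'_j \text{ and } t_j \ne t''_j\}\big|.
\]
Then $\bE[2^{d_A}] \le \Pr[A]^{-2}$. (On standard Borel spaces, $d_A$ is universally measurable.)

\begin{lemma}
\label{lem:sharp}
    If $\brev \le 1$ and $\srev \le s \le 1$, then $\bE[V\,\one[M \le 4]] \le 1 + \ln 2 + 8\,\eta(s)$.
\end{lemma}
\begin{proof}
    Let $A = \{t : V \le 1+s\}$. Then $\Pr[A] \ge s/(1+s) \ge s/2$, and Jensen's inequality gives $\bE[d_A] \le 2\log_2(2/s)$.

    For any type $t$, the items split into a set on which $t$ agrees with some $t' \in A$, a set on which $t$ agrees with some $t'' \in A$, and $d_A(t)$ further items. Since there are no externalities, each of the first two sets is worth at most $1+s$. So when $M \le 4$, subadditivity gives
    \[
        V \le \min\{V,\,2+2s\} + 2s\,d_A + \sum_j \big(\min\{V_j,4\} - 2s\big)^+.
    \]
    By \eqref{eq:cap}, the first term has mean at most $1+\ln 2+s$. The second has mean at most $4s\log_2(2/s)$. By \eqref{eq:count}, the third has mean at most $\int_{2s}^4 (2s/x)\,dx = 2s\ln(2/s)$. Finally, $s + (4/\ln 2 + 2)\,s\ln(2/s) \le 8s\ln(e/s)$.
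\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Fix a mechanism for an instance with $\brev \le 1$ and $\srev \le s$. When $M > 4$, apply Lemma~\ref{lem:item} to an item of largest value. This gives
    \[
        \bE[p\,\one[M > 4]] \le s + \sum_j \bE\Big[\big(\tfrac32 V_{-j}+3\big)\sqrt{V_j}\ \one[V_j > 4,\ V_i \le V_j \text{ for all } i \ne j]\Big].
    \]
    In the $j$-th term, condition on $t_j$ and apply Lemma~\ref{lem:crude} to the other items. The term is at most $\bE[\phi(V_j)\one[V_j > 4]]$, where
    \[
        \phi(z) = \left(\tfrac{21}{4} + \tfrac32\ln(3z)\right)\sqrt z.
    \]
    By \eqref{eq:count}, we have $\sum_j \Pr[V_j > z] \le 4\mu/(3z)$ for $z \ge 4$. Since $\phi$ is increasing,
    \begin{align*}
        \sum_j \bE[\phi(V_j)\one[V_j > 4]]
        &\le \frac{4\mu}{3}\left(\frac{\phi(4)}{4} + \int_4^\infty \frac{\phi'(z)}{z}\,dz\right)
        = \frac{4\mu}{3}\int_4^\infty \frac{\phi(z)}{z^2}\,dz \\
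        &= \frac{4\mu}{3}\left(\frac{21}{4} + \frac32(\ln 12 + 2)\right) \le 16\mu.
    \end{align*}
    For the remaining types we use $p \le V$. Altogether,
    \begin{equation}
    \label{eq:master}
        \rev \le s + 16\mu + \bE[V\,\one[M \le 4]].
    \end{equation}
    By Lemma~\ref{lem:crude}, the last term is at most $\frac32 + \ln 12 < 4$. This proves $R(s) \le s+20$, which implies the first bound of the theorem for $s \ge 1$. For $s \le 1$, the first bound follows from \eqref{eq:master}, Lemma~\ref{lem:sharp} and $\mu = s \le \eta(s)$.
\end{proof}

\paragraph{Linear bounds.}
Each tangent of the curve in Theorem~\ref{thm:main} gives an inequality of the traditional form.

\begin{corollary}
\label{cor:linear}
    Every instance satisfies $\rev \le \srev + 20\,\brev$. For every $\eps \in (0,1]$, it also satisfies
    \[
        \rev \le (1+\ln 2+\eps)\,\brev + \big(1 + 24\ln(24/\eps)\big)\,\srev.
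    \]
\end{corollary}
\begin{proof}
    The cases $\brev \in \{0,\infty\}$ are trivial, so rescale to $\brev = 1$. The function $\eta$ is concave, and its tangent at $\delta \in (0,1]$ gives $\eta(s) \le \delta + s\ln(1/\delta)$. Apply Theorem~\ref{thm:main} with $\delta = \eps/24$.
\end{proof}

\paragraph{XOS valuations.}
The term $\ln 2$ entered only through Lemma~\ref{lem:sharp}. For XOS valuations it can be removed using their self-bounding property~\citep{vondrak}.

\begin{proposition}
\label{prop:xos}
    If the valuation is XOS, $\brev \le 1$ and $\srev \le s \le 1/4$, then $\rev \le 1 + O(s^{1/3})$.
\end{proposition}
\begin{proof}
    Let $U = \{j : V_j \le 2s\}$, $W = v(t,U)$ and $W_j = v(t,U\setminus\{j\})$. Each $W_j$ is a function of the coordinates other than $t_j$. Take an additive function $\alpha \le v(t,\cdot)$ with $\alpha(U) = W$. Then $0 \le W - W_j \le \alpha(\{j\}) \le 2s$ for $j \in U$, and $W = W_j$ for $j \notin U$. The Efron--Stein inequality \citep[Theorem~3.1]{blm} gives
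    \[
        \operatorname{Var}(W) \le \sum_j \bE[(W-W_j)^2] \le 2s\,\bE[W].
    \]
    Let $\delta = (2s)^{1/3}$. If $\bE[W] \ge 1$, then by Chebyshev's inequality the bundle sells at price $(1-\delta)\bE[W]$ with probability at least $1-\delta$. So in any case $\bE[W] \le (1-\delta)^{-2}$. By \eqref{eq:count}, the items with $2s < V_j \le 4$ have total expected value at most $2s + 2s\ln(2/s)$. Substituting into \eqref{eq:master} proves the claim.
\end{proof}

\section{Tightness of the Bound}

We now show that Theorem~\ref{thm:main} is tight for every $s$, up to the constant in front of $\eta(s)$.

\begin{theorem}
\label{thm:tight}
    For every $s > 0$, we have $R(s) \ge 1 + \ln 2 + s + 2^{-19}\,\eta(s)$.
\end{theorem}

The building block is a set of items that is valuable with a prescribed probability. No single item matters much, and item prices cannot charge for the block's value.

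\begin{lemma}
\label{lem:block}
    For all $\beta,\eps \in (0,1)$ and every integer $m \ge 1$, there is a set $B$ of at least $m$ items with independent finite types, and a function $f(t,S) \in [0,1]$ on the sets $S \subseteq B$, with the following properties.
    \begin{enumerate}
        \item[(a)] $f$ is monotone and has no externalities. It vanishes on sets of at most $2m$ items, and adding one item raises it by at most $1/m$.
        \item[(b)] $|\Pr[f(t,B) = 1] - \beta| \le \eps$ and $\Pr[0 < f(t,B) < 1] \le \eps$.
        \item[(c)] For every item pricing $\pi$, with probability at least $1-\eps$ there is a set $D \subseteq B$ with $\pi(D) \le \eps$ such that $f(t,D) \ge f(t,S)$ for all $S \subseteq B$ with $\pi(S) \le 3$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Choose an integer $Q$ such that $\gamma = 1-(1-\beta)^{1/Q}$ is less than $\eps/2$. Let $\xi > 0$ be the number that a standard Gaussian exceeds with probability $\gamma$. Let $\kappa$ be a large integer, let $n_\ell = \kappa^{4^\ell}$ for $\ell \in [Q]$, and let $B$ have $N = n_Q^2$ items. The type of an item is a set of labels from $[Q]$. It contains each label $\ell$ independently with probability $n_\ell/N$. Let $X_\ell(S)$ count the items of $S$ that carry label $\ell$, and define
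    \[
        f_\ell(S) = \min\left\{1,\ \frac{(X_\ell(S) - n_\ell - \xi\sqrt{n_\ell})^+}{m}\right\}, \qquad f = \max_{\ell \in [Q]} f_\ell.
    \]
    Property (a) holds once $n_1 \ge 2m$. As $\kappa \to \infty$, the central limit theorem shows that $\Pr[f_\ell(B) = 1]$ and $\Pr[f_\ell(B) > 0]$ both tend to $\gamma$. The labels are independent, so (b) holds for large $\kappa$.

    For (c), fix $\pi$. Call an item {\em $\ell$-expensive} if its price exceeds $n_\ell^{-1/3}$. Call label $\ell$ {\em blocked} if more than $n_\ell^{-1/3}N$ items are $\ell$-expensive. Let $\ell^*$ be the largest label that is not blocked, with $\ell^* = 0$ if all are blocked. Let $D$ be the set of items that carry some label smaller than $\ell^*$. We treat three groups of labels.
    \begin{itemize}
        \item Each label $\ell > \ell^*$ is blocked. The number of items that carry $\ell$ and are not $\ell$-expensive has mean at most $n_\ell - n_\ell^{2/3}$ and variance at most $n_\ell$. By Chebyshev's inequality, it is at most $n_\ell - n_\ell^{2/3}/2$ except with probability $4n_\ell^{-1/3}$. A set $S$ with $\pi(S) \le 3$ has at most $3n_\ell^{1/3}$ items that are $\ell$-expensive. So for large $\kappa$, all such sets have $X_\ell(S) \le n_\ell$ and $f_\ell(S) = 0$.
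        \item If $\ell^* \ge 1$, then $f_{\ell^*}$ vanishes on all of $B$ except with probability $\gamma + o(1)$.
        \item For $\ell < \ell^*$ we have $f_\ell(D) = f_\ell(B)$. It remains to bound the price of $D$, which is empty unless $\ell^* \ge 2$. The expected number of $\ell^*$-expensive items in $D$, and the expected total price of the other items in $D$, are each at most
        \[
            n_{\ell^*}^{-1/3}\sum_{\ell < \ell^*} n_\ell \le Q\,n_{\ell^*-1}^{-1/3} \le Q/\kappa.
        \]
        By Markov's inequality, $\pi(D) \le \eps$ except with probability $Q/\kappa + Q/(\eps\kappa)$.
    \end{itemize}
    The total failure probability is at most $\gamma + o(1)$ as $\kappa \to \infty$, uniformly in $\pi$. This proves (c).
\end{proof}

The next lemma combines such blocks. The blocks produce the revenue $1+\ln 2$, and one special item produces the logarithmic term.

\begin{lemma}
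\label{lem:instance}
    Let $H \ge 1$ be an integer, $\sigma = 2^{-H}$ and $\delta > 0$. There is an instance with $V \le 3$ and
    \[
        \brev \le 1+\sigma+\delta, \qquad \srev \le \sigma+\delta, \qquad \rev \ge 1+\ln 2 + \frac{\sigma(H+2)}{4} - \delta.
    \]
\end{lemma}
\begin{proof}
    The construction has parameters $L$, $m$ and $\eps$, which we fix at the end.

    \paragraph{The instance.}
    Let $c_i = 1+i/L$ for $0 \le i \le L$. Choose $\beta_1,\dots,\beta_L \in (0,1)$ with $\prod_{i' \ge i}(1-\beta_{i'}) = 1-1/c_i$ for each $i \in [L]$. In particular, $\beta_L = 1/2$. There are three kinds of items, all with independent types.
    \begin{itemize}
        \item For each $i \in [L]$ there is a block $B_i$ with function $f^i$, given by Lemma~\ref{lem:block} for $(\beta_i,\eps,m)$. We write $f^i(S)$ for $f^i(t,S \cap B_i)$.
        \item There is a special item $*$ whose type is a number $Z \in \{1, \frac12, \dots, 2^{-H}\}$, with $\Pr[Z \ge z] = \sigma/z$ for each $z$ in this set. Thus $x\Pr[Z \ge x] \le \sigma$ for all $x$, and $\bE[Z] = \sigma(1+H/2)$.
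        \item For each possible value $z$ of $Z$ there is a set $K_z$ of $m$ items with constant types.
    \end{itemize}
    Call the items other than $*$ {\em ordinary}, and let $\|S\|$ be the number of ordinary items in $S$. Let $g(k) = \min\{1,\ \ln(1+k)/\ln(1+m)\}$. This function is concave, with $g(0) = 0$ and $g(m) = 1$. Define $v(t,S) = g(\|S\|) + h(S)$, where
    \[
        h(S) = \max\left\{\max_{i \in [L]} \frac iL f^i(S),\ \ \one[* \in S]\Big(Z + \min\big\{f^L(S),\ g(|S \cap K_Z|)\big\}\Big)\right\}.
    \]
    This valuation is monotone, has no externalities, and is at most $3$.

    \paragraph{Subadditivity.}
    Write $Z_S = Z\,\one[* \in S]$, so that $Z_S \le h(S) \le 1+Z_S$. Adding $*$ to a set raises $h$ by at most $Z$. Adding $k < m$ ordinary items raises each $f^i$ by at most $k/m \le g(k)$, and raises $g(|S \cap K_Z|)$ by at most $g(k)$. It therefore raises $h$ by at most $g(k)$. By monotonicity, it suffices to consider disjoint sets $S$ and $T$, say with $\|S\| \ge \|T\|$.
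    \begin{itemize}
        \item If $\|T\| \ge m$, then $v(S)+v(T) \ge 2 + Z_{S \cup T} \ge v(S \cup T)$.
        \item If $\|T\| < m \le \|S\|$, then $v(S \cup T) \le 1 + h(S) + g(\|T\|) + Z_T \le v(S)+v(T)$.
        \item If $\|S\| < m$, then every $f^i$ vanishes on $S \cup T$. On its subsets $S'$, the valuation is $g(\|S'\|) + Z_{S'}$, which is subadditive.
    \end{itemize}

    \paragraph{Bundling.}
    By Lemma~\ref{lem:block}(b), the vector $(f^i(B_i))_{i \in [L]}$ is within total variation distance $2L\eps$ of a vector of independent Bernoulli variables with means $\beta_i$. In this paragraph and the next we compute with the Bernoulli vector. This changes revenues by at most $6L\eps$.

    Let $I$ be the largest $i$ with $f^i(B_i) = 1$, or $0$ if there is none. Then $\Pr[I \ge i] = 1/c_i$. We have $V = \max\{c_I,\,1+Z\}$ if $I < L$, and $V = 2+Z$ if $I = L$. For $w \in (0,1]$,
    \begin{align*}
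        (1+w)\Pr[V \ge 1+w] &\le (1+w)\left(\frac{1}{1+w} + \frac{w}{1+w}\Pr[Z \ge w]\right) \le 1+\sigma, \\
        (2+w)\Pr[V \ge 2+w] &= \frac{2+w}{2}\Pr[Z \ge w] \le 1+\sigma.
    \end{align*}
    Prices of at most $1$ earn at most $1$. Hence $\brev \le 1+\sigma+6L\eps$.

    \paragraph{A menu.}
    Offer $K_1$ at price $1$, each block $B_i$ at price $c_i$, and each set $B_L \cup K_z \cup \{*\}$ at price $2+z$. The first option is worth $1$, and $B_i$ is worth $1+(i/L)f^i(B_i)$. The set $B_L \cup K_z \cup \{*\}$ is worth $1+z+f^L(B_L)$ if $Z = z$, and at most $2$ otherwise. So no option gives positive utility, and we may assign to each type the most expensive option that gives her zero utility. She pays $c_I$ if $I < L$, and $2+Z$ if $I = L$. Hence
    \[
        \rev \ge \bE[c_I] + \frac{\bE[Z]}{2} - 6L\eps = 1 + \sum_{i=1}^L \frac{1}{L+i} + \frac{\sigma(H+2)}{4} - 6L\eps.
    \]

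    \paragraph{Item pricing.}
    Fix prices $\pi$, and let $S$ be the set the buyer takes. Then $\pi(S) \le 3$. She buys $*$ only if its price is at most $Z$, so this item earns at most $\sigma$. Let $q$ be her payment for ordinary items.

    With probability at least $1-L\eps$, every block $B_i$ has a set $D_i$ as in Lemma~\ref{lem:block}(c). In that event, form a set $S'$ as follows. Keep $*$ if it is in $S$. Keep the cheapest half of $S \cap K_Z$ and the cheapest half of the other ordinary items of $S$, rounding down in both cases. Then add all the sets $D_i$. We have $\pi(S) - \pi(S') \ge q/2 - L\eps$. Moreover, $f^i(S') \ge f^i(S)$ for all $i$, and
    \[
        1+\|S\| \le 3\,(1+\|S'\|), \qquad 1+|S \cap K_Z| \le 2\,(1+|S' \cap K_Z|).
    \]
    It follows that $v(S) - v(S') \le \ln 6/\ln(1+m)$. The buyer weakly prefers $S$ to $S'$, so $q \le 2L\eps + 2\ln 6/\ln(1+m)$. Outside this event, $q \le 3$. Hence
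    \[
        \srev \le \sigma + 5L\eps + \frac{2\ln 6}{\ln(1+m)}.
    \]

    Since $\sum_{i=1}^L 1/(L+i) \to \ln 2$, taking $L$ and $m$ large and then $\eps$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
    Let $\sigma = 2^{-H}$ be the largest power of two that is at most $\min\{s, 2^{-20}\}$. Let $r = (1+\sigma)s - \sigma > 0$, fix $\delta > 0$, and take the instance of Lemma~\ref{lem:instance}.

    Following \citet{rubinstein}, we add rare items at separated scales. For a large integer $J$, add $J$ independent items whose values are added to the valuation. The $k$-th is worth $3^k$ with probability $r3^{-k}/J$, and $0$ otherwise. The buyer's choice among the new items separates from her choice among the old ones. So $\srev$ increases by exactly $r$, and $\rev$ increases by at least $r$.

    Bundling gains almost nothing. A price $x \le 3$ earns at most $3r/(2J)$ more than before. For a price $x > 3$ that sells with positive probability, let $k$ be the least index with $x \le 3 + \sum_{k'=1}^{k} 3^{k'}$. Then $x \le \frac52 \cdot 3^k$, and a sale requires a nonzero new item of index at least $k$. This has probability at most $\frac32 r3^{-k}/J$, so the price earns at most $4r/J$. For large $J$, the new instance therefore satisfies
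    \[
        \brev \le 1+\sigma+2\delta, \qquad \srev \le (1+\sigma)s+\delta, \qquad \rev \ge 1+\ln 2+\frac{\sigma(H-2)}{4} + (1+\sigma)s - \delta.
    \]
    Divide all values by $1+\sigma+2\delta+\delta/s$, which makes $\brev \le 1$ and $\srev \le s$. Letting $\delta \to 0$ and using $H \ge 20$,
    \[
        R(s) \ge 1+\ln 2+s+\frac{\sigma}{1+\sigma}\left(\frac{H-2}{4} - 1 - \ln 2\right) \ge 1+\ln 2+s+\frac{\sigma H}{8}.
    \]
    If $s \le 2^{-20}$, then $\sigma > s/2$ and $H \ge \log_2(1/s) \ge \ln(e/s)$, so $\sigma H/8 \ge \eta(s)/16$. Otherwise $H = 20$, and $\sigma H/8 \ge 2^{-19} \ge 2^{-19}\eta(s)$.
\end{proof}

\begin{corollary}
\label{cor:tight}
    Suppose $a,b \ge 0$ and every instance satisfies $\rev \le a\,\srev + b\,\brev$. Then $a \ge 1$ and $b > 1+\ln 2$. If $b \le 1+\ln 2+\eps$ for some $\eps \in (0,1]$, then $a \ge 2^{-19}\ln(e/\eps)$. Moreover, some instance has $\rev > (2+\ln 2)\max\{\srev,\brev\}$.
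\end{corollary}
\begin{proof}
    The assumption gives $R(s) \le as+b$ for all $s$, which we compare with Theorem~\ref{thm:tight}. Letting $s \to \infty$ shows $a \ge 1$. Taking $s = \eps$ gives the logarithmic bound on $a$. If $b \le 1+\ln 2$, that bound would hold for every $\eps$, which is impossible. The last claim is the case $s = 1$ of Theorem~\ref{thm:tight}.
\end{proof}

\end{document}
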